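\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,latexsym}
\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Cy}[Tm]{Corollary}
\newtheorem{Pn}[Tm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\mZ}{{\mathbb Z}}
\newcommand{\mC}{{\mathbb C}}
\newcommand{\mR}{{\mathbb R}}
\newcommand{\cB}{{\cal B}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cT}{{\cal T}}
\newcommand{\MM}{\operatorname{MM}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pf}{\noindent{\bf Proof. }}
\newcommand{\qed}{\hfill$\Box$\bigskip}

\begin{document}

\title{Triangular factorization of matrix functions:\\
a Gohberg--Krein theorem in the almost periodic setting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
It is proved that an invertible matrix function over the Wiener algebra of a
connected compact abelian group, or over any decomposing admissible algebra,
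has a Wiener--Hopf factorization with a triangular middle factor if and only if
it is homotopic to a diagonal matrix function. Thus the obstruction found by
Brudnyi, Rodman and Spitkovsky is the only one. For almost periodic matrix
functions of Wiener class a sharp form of this result is obtained. Each of
them that is homotopic to a diagonal one, whether factorable or not, has real
partial indices. These determine by majorization, up to boundary cases, which
decreasing sequences of exponents occur on the diagonal of the middle factor.
Generically the indices are all equal.
\end{abstract}

\section{Introduction}

Throughout, $G$ is a nontrivial connected compact abelian group, and its dual
group $\Gamma$ carries a fixed translation invariant linear order $\preceq$. We
write $e_\lambda$ for the character $\lambda\in\Gamma$ viewed as a function on
$G$, $P(G)$ for the linear span of the characters (the polynomials), and
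$\sigma(f)$ for the Bohr--Fourier spectrum of $f\in C(G)$. Following
\cite{BRS}, a unital Banach algebra $\cB\subseteq C(G)$ is called
{\em admissible} if it contains $P(G)$ as a dense subset and is inverse closed
in $C(G)$. For a subring $R$ of $C(G)$, let $R_+$ and $R_-$ consist of the
elements of $R$ with spectrum $\succeq0$ and $\preceq0$, respectively. The
algebra $\cB$ is {\em decomposing} if $\cB=\cB_++\cB_-$. The basic example is
the Wiener algebra $W=W(G)$ of absolutely convergent series
$\sum f_\lambda e_\lambda$. For $\Gamma=\mR$ it is the algebra $APW$ of almost
periodic functions with absolutely convergent Bohr--Fourier series.

Two matrices $A,T\in GL_n(\cB)$ are {\em equivalent} if
\begin{equation}\label{fact}
A=A_-TA_+,\qquad A_\pm\in GL_n(\cB_\pm).
\end{equation}
The matrix $A$ is {\em factorable} if one can take
$T=\diag(e_{\lambda_1},\dots,e_{\lambda_n})$; the $\lambda_j$ are then its
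{\em partial indices}, and the factorization is {\em canonical} if they vanish.
The matrix $A$ is {\em triangularizable} if $T$ can be taken upper triangular.
When $T$ is upper triangular with diagonal
$e_{\lambda_1},\dots,e_{\lambda_n}$, we call (\ref{fact}) a {\em triangular
factorization with exponents} $\lambda_1,\dots,\lambda_n$. The sum of the
exponents is the mean motion $\MM(A)$, that is, the character to which $\det A$
is homotopic.

For $\Gamma=\mZ$ and $\cB=W$ the theory is due to Gohberg and Krein \cite{GK}.
Every invertible matrix is factorable, the behavior of partial indices under
perturbation is governed by majorization, and generically the indices are as
nearly equal as integers can be. For $\Gamma=\mR$ the first of these statements
is already false, as Karlovich and Spitkovsky discovered; see \cite{BKS}. Their
examples, and much of the later literature (e.g.\ \cite{BKS,CDKS}), concern,
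up to a permutation of coordinates, the matrices
\begin{equation}\label{KS}
\begin{bmatrix}e_\lambda&f\\0&e_{-\lambda}\end{bmatrix},
\end{equation}
which describe convolution equations on an interval of length $\lambda$. It was
therefore asked whether every invertible matrix is at least triangularizable.

Brudnyi, Rodman and Spitkovsky \cite{BRS} answered this in the negative. Let
$\cD_n(\cB)$ be the set of $A\in GL_n(\cB)$ that are homotopic, as maps
$G\to GL_n(\mC)$, to a diagonal matrix function. This is an open and closed
subgroup. They showed that it contains all triangularizable matrices, and that
it is a proper subgroup if $n\geq2$ and $\Gamma$ contains $\mZ^3$. Their
argument does not say which elements of $\cD_n(\cB)$ are triangularizable.

We prove that all of them are, if $\cB$ is decomposing. In particular, the class
(\ref{KS}) contains, up to equivalence, every null-homotopic $2\times2$ matrix
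function. We then show that, for almost periodic matrices in $\cD_n(W)$, all
three parts of the Gohberg--Krein theory hold in triangular form. In the case
$\Gamma={\mathbb Q}$, where Verjovsky \cite{Ver} has recently conjectured
diagonal factorability, our results apply to every invertible matrix over $W$.
We make no claim here about the existence or density of diagonal
factorizations.

Several ingredients are borrowed. Passing from a corona solution of the
Riemann--Hilbert problem to a triangular form is a known device; see
\cite{CDKS} and the references there. Identity (\ref{J}) is the classical
example of unstable partial indices, and Lemma \ref{gen} imitates
Castelnuovo--Mumford regularity. The principle that holomorphic flags become
flexible in high degree is familiar for compact curves from the work of Segal
\cite{Seg} and of Drinfeld and Simpson \cite{DS}, whose results we do not use.

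\section{Description of results}

The first theorem holds for every ordered group.

\begin{Tm}\label{T1}
Let $\cB$ be a decomposing admissible algebra, $n\geq2$, and $A\in GL_n(\cB)$.
The following are equivalent:
\begin{itemize}
\item[{\rm(a)}] $A$ is homotopic to a diagonal matrix function;
\item[{\rm(b)}] $A$ is triangularizable;
\item[{\rm(c)}] $A$ has a triangular factorization with exponents
$\lambda_1\succ\dots\succ\lambda_n$ in which, for $i<j$, the spectrum of the
entry $t_{ij}$ of $T$ lies strictly between $\lambda_j$ and $\lambda_i$.
\end{itemize}
In {\rm(c)} the exponent $\lambda_1$ can be taken arbitrarily large. For an
arbitrary admissible algebra, the closure in $GL_n(\cB)$ of the set of
triangularizable matrices is $\cD_n(\cB)$.
\end{Tm}

A matrix $T$ as in (c) will be called {\em reduced}.

\begin{Cy}\label{C1}
Let $\cB$ be decomposing and admissible, and let $n\geq2$.
\begin{itemize}
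\item[{\rm(a)}] All elements of $GL_n(\cB)$ are triangularizable if and only if
$\Gamma$ has no subgroup isomorphic to $\mZ^3$.
\item[{\rm(b)}] Every element of $\cD_n(\cB)$ is a product of two factorable
matrices.
\item[{\rm(c)}] If $n\geq3$, every element of $GL_n(P(G))$ has a triangular
factorization in which all the factors and their inverses are polynomials.
\end{itemize}
\end{Cy}

The exponents produced by the proof of Theorem \ref{T1} are very large. Our
main result determines how small they can be made in the almost periodic case.
Let $\Gamma$ be a dense subgroup of $\mR$ with its usual order, and identify
functions on $G$ with almost periodic functions on $\mR$. Let $\cT(A)$ be the
Toeplitz operator $f\mapsto P_+(Af)$ on the Hardy space $H^2_+(\mR)^n$. For
$A\in\cD_n(W)$ put
$$
m(A)=\inf\{\mu\in\mR:\ \cT(e^{-i\mu x}A)\ \mbox{is surjective}\},
$$
and define real numbers $\kappa_j=\kappa_j(A)$ by means of exterior powers:
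$$
\kappa_1+\dots+\kappa_k=m(\wedge^kA),\qquad k=1,\dots,n.
$$

\begin{Tm}\label{T2}
Let $\Gamma$ be a dense subgroup of $\mR$ and $A\in\cD_n(W)$. Then
$\kappa_1\geq\dots\geq\kappa_n$ and $\sum\kappa_j=\MM(A)$. If $A$ is factorable,
the $\kappa_j$ are its partial indices. Let $\lambda_1\geq\dots\geq\lambda_n$ be
elements of $\Gamma$ with sum $\MM(A)$.
\begin{itemize}
\item[{\rm(a)}] If $A$ has a triangular factorization with these exponents, in
any order, then
\begin{equation}\label{maj}
\lambda_1+\dots+\lambda_k\geq\kappa_1+\dots+\kappa_k,\qquad 1\leq k<n.
\end{equation}
\item[{\rm(b)}] If the $\lambda_j$ are distinct and the inequalities
{\rm(\ref{maj})} are strict, then $A$ has a triangular factorization with
exponents $\lambda_1,\dots,\lambda_n$.
\end{itemize}
\end{Tm}

For instance, a null-homotopic $2\times2$ matrix over $APW$ is equivalent to a
matrix (\ref{KS}) for every $\lambda>\kappa_1$, and for no $\lambda$ with
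$0\leq\lambda<\kappa_1$. The value $\lambda=\kappa_1$ may or may not be attained.

\begin{Tm}\label{T3}
Let $\Gamma$ be a dense subgroup of $\mR$. For every $\varepsilon>0$, the
matrices having a triangular factorization with all exponents less than
$\MM(A)/n+\varepsilon$ form an open dense subset of $\cD_n(W)$ in the Wiener
norm. Consequently $\kappa_1=\dots=\kappa_n$ on a dense $G_\delta$ subset of
$\cD_n(W)$.
\end{Tm}

Theorem \ref{T1} and its corollary are proved in Section 3. In Section 4 we
translate the problem of finding the first exponent into a Riemann--Hilbert
problem, which is solved in Section 5; this is the main analytic step.
Section 6 deals with cokernels of Toeplitz operators. Theorems \ref{T2} and
\ref{T3} are proved in Section 7. The example in Section 8 shows that the
boundary cases cannot be included in Theorem \ref{T2}(b).

\section{Triangularization over an ordered group}

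Let $E_n(R)$ be the group generated by the elementary matrices over a ring $R$.
We use the following known facts about an admissible algebra $\cB$.
\begin{itemize}
\item[(F1)] Homotopic elements of $GL_n(\cB)$ are joined by a path in
$GL_n(\cB)$, and the groups $GL_n(\cB_\pm)$ are pathwise connected
\cite[Proposition 3.2]{BRS}.
\item[(F2)] Factorable scalar functions are dense in $GL_1(\cB)$. If $\cB$ is
decomposing, every element of $GL_1(\cB)$ is factorable \cite[Theorem 7.1]{BRS}.
\item[(F3)] If $\cB$ is decomposing, every matrix close enough to $I$ has a
canonical factorization \cite[Theorem XXIX.9.1]{GGK}.
\item[(F4)] If $R$ is a commutative unital Banach algebra, an element of
$SL_n(R)$ joined to $I$ by a path in $GL_n(R)$ belongs to $E_n(R)$
\cite[\S7]{Mil}.
\end{itemize}
A spectrum is {\em bounded} if it lies in an order interval $[-a,a]$ of $\Gamma$.

\begin{La}\label{alg}
Let $P(G)\subseteq R\subseteq C(G)$ be a ring of functions with bounded spectra,
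and $n\geq2$. Let $X$ be a product of elementary matrices over $R$ and diagonal
matrices of characters. Then $X=X_-TX_+$, where $X_\pm\in GL_n(R_\pm)$ and $T$ is
upper triangular with diagonal $e_{\lambda_1},\dots,e_{\lambda_n}$. One can
arrange that $\lambda_1\succ\dots\succ\lambda_n$ and that $\lambda_1$ is
arbitrarily large.
\end{La}

\pf For $\lambda\succ0$ consider the groups
$$
K_\pm(\lambda)=\{P\in GL_n(R_\pm):\ P-I\in e_{\pm\lambda}R_\pm^{n\times n}\},
$$
which decrease as $\lambda$ grows. If $Y\in GL_n(R)$ and the spectra of
$Y^{\pm1}$ lie in $[-a,a]$, then
\begin{equation}\label{conj}
YK_\pm(\lambda+2a)Y^{-1}\subseteq K_\pm(\lambda).
\end{equation}
Let ${\cal U}$ be the group of upper triangular matrices over $R$ with
characters on the diagonal, and put
$$
{\cal S}=\bigcap_{\lambda\succ0}K_-(\lambda)\,{\cal U}\,K_+(\lambda).
$$
We claim that ${\cal S}$ is closed under multiplication. Let $X,Y\in{\cal S}$
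and $\lambda\succ0$. By (\ref{conj}) we can write $X=P_-TP_+$ with
$T\in{\cal U}$, $P_-\in K_-(\lambda)$ and $Y^{-1}P_+Y\in K_+(\lambda)$. With $T$
now fixed, we can write $Y=Q_-T'Q_+$ with $T'\in{\cal U}$,
$Q_+\in K_+(\lambda)$ and $TQ_-T^{-1}\in K_-(\lambda)$. The claim follows from
\begin{equation}\label{prod}
XY=\bigl(P_-\,TQ_-T^{-1}\bigr)\,(TT')\,\bigl(Q_+\,Y^{-1}P_+Y\bigr).
\end{equation}

Clearly ${\cal U}\subseteq{\cal S}$. For $w=e_\lambda$ we have
\begin{equation}\label{J}
J:=\begin{bmatrix}0&1\\-1&0\end{bmatrix}=
\begin{bmatrix}1&0\\-w^{-1}&1\end{bmatrix}
\begin{bmatrix}w&1\\0&w^{-1}\end{bmatrix}
\begin{bmatrix}1&0\\-w&1\end{bmatrix}.
\end{equation}
Hence ${\cal S}$ contains the matrices $\diag(I_i,J,I_{n-i-2})$. They have
finite order, so ${\cal S}$ contains the group generated by them and by
${\cal U}$. This group contains $E_n(R)$, and therefore the given matrix $X$.

To order the exponents, apply the $(n-1)$st symmetric power to (\ref{J}). We
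obtain a constant matrix $Y\in SL_n(\mC)$ which, for every $\lambda\succ0$,
equals $Q_-T'Q_+$, where $Q_\pm\in K_\pm(\lambda)$ and $T'\in{\cal U}$ has
diagonal $w^{n-1},w^{n-3},\dots,w^{1-n}$. Now apply (\ref{prod}) to the product
$(XY^{-1})Y$, taking $\lambda$ in the factorization of $Y$ as large as needed
after $T$ has been fixed. \qed

\begin{La}\label{red}
Let $\cB$ be decomposing. An upper triangular matrix with diagonal
$e_{\lambda_1},\dots,e_{\lambda_n}$ is equivalent to one with the same diagonal
in which $\sigma(t_{ij})\subseteq\{\mu:\lambda_j\prec\mu\prec\lambda_i\}$ for
$i<j$.
\end{La}

\pf Write $t_{ij}=e_{\lambda_i}x_++e_{\lambda_j}x_-+t'_{ij}$ with
$x_\pm\in\cB_\pm$ and $t'_{ij}$ of the required form. Subtract $x_+$ times
column $i$ from column $j$, and $x_-$ times row $j$ from row $i$. This replaces
$t_{ij}$ by $t'_{ij}$, and otherwise changes only entries farther from the
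diagonal. Proceed in order of increasing $j-i$. \qed

\noindent{\bf Proof of Theorem \ref{T1}.} Obviously (c) implies (b). That (b)
implies (a), for any admissible algebra, follows from (F1) on shrinking the
off-diagonal entries of $T$ to zero.

Assume (a). By (F2) we may pass to an equivalent matrix with $\det A=e_\gamma$.
Put $\Delta=\diag(e_\gamma,1,\dots,1)$. Since $\diag(a_1,\dots,a_n)$ is always
homotopic to $\diag(a_1\cdots a_n,1,\dots,1)$, the matrix $A$ is homotopic to
$\Delta$. By (F1) and (F4), $\Delta^{-1}A\in E_n(\cB)$. Approximating the
elementary factors by polynomial ones, we get $A=\Delta EC$ with
$E\in E_n(P(G))$ and $C\in SL_n(\cB)$ as close to $I$ as we please. By (F3),
$C=C_-C_+$ with $C_\pm\in GL_n(\cB_\pm)$. The determinants of $C_\pm$ lie in
$\cB_+\cap\cB_-=\mC$, so we may assume that they equal $1$. Then
$C_-\in E_n(\cB_-)$ by (F1) and (F4).

Let $R$ be the ring of elements of $\cB$ with bounded spectrum. Choose
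$a\succ0$ so that the spectra of $(\Delta E)^{\pm1}$ lie in $[-a,a]$. Since $\cB$
is decomposing, every element of $\cB_-$ is congruent to an element of $R_-$
modulo the ideal $e_{-2a}\cB_-$. Applying this to the elementary factors of
$C_-$, we get $C_-=PE'$, where $E'\in E_n(R_-)$ and $P^{\pm1}\equiv I$ modulo this
ideal. Thus
$$
A=\bigl[(\Delta E)P(\Delta E)^{-1}\bigr]\,(\Delta EE')\,C_+ ,
$$
and the first factor belongs to $GL_n(\cB_-)$. Lemma \ref{alg}, applied to
$\Delta EE'$, and Lemma \ref{red} give (c).

Finally let $\cB$ be any admissible algebra and $A\in\cD_n(\cB)$. By (F2), a
small perturbation makes $\det A$ factorable. As above, $A$ is then equivalent to
a limit of matrices $\Delta E$ with $E\in E_n(P(G))$. These are triangularizable
by Lemma \ref{alg}. \qed

\noindent{\bf Proof of Corollary \ref{C1}.} (a) If $\Gamma$ contains no $\mZ^3$,
every invertible matrix is homotopic to a polynomial one, which factors through a
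torus of dimension at most $2$. Since $SL_n(\mC)$ is $2$-connected,
$\cD_n(\cB)=GL_n(\cB)$. The converse is \cite[Theorem 8.1]{BRS}.

(b) In a triangular factorization write $T=U\Delta$ with $U$ unipotent and
$\Delta$ diagonal. By Lemma \ref{red}, $U$ has a canonical factorization. So both
$A_-U$ and $\Delta A_+$ are factorable.

(c) The units of $P(G)$ are the nonzero multiples of characters. By Suslin's
theorem \cite{Sus}, $SL_n=E_n$ over Laurent polynomial rings over a field for
$n\geq3$. Apply Lemma \ref{alg} with $R=P(G)$. \qed

\section{The homogeneous Riemann--Hilbert problem}

From now on $\cB=W$ and $\Gamma$ is a dense subgroup of $\mR$. A triangular
factorization involves only countably many frequencies, so by Theorem \ref{T1} we
may assume that $\Gamma$ is countable. We abbreviate $C(G)_\pm$ to $C_\pm$.

Define a flow $g\mapsto g_x$ on $G$ by
$e_\lambda(g_x)=e^{i\lambda x}e_\lambda(g)$. It is minimal and uniquely ergodic.
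We write $|\cdot|$ for the Haar measure of a set, $\partial$ for the derivative
along the flow, and $f_g(x)=f(g_x)$. The convolution
$(k*f)(g)=\int k(x)f(g_{-x})\,dx$ multiplies the coefficient of $e_\lambda$ by
$\hat k(\lambda)=\int k(x)e^{-i\lambda x}dx$.

Analytic continuation is given by $e_\lambda(g,y)=e^{-\lambda y}e_\lambda(g)$. It
extends $f\in C_\pm$, with the same supremum norm, to the cone $M_\pm$ obtained
from $\{(g,y):0\leq\pm y\leq\infty\}$ by collapsing $G\times\{\pm\infty\}$ to a
vertex. If $\sigma(f)\subseteq[-K,K]$, then $f(g,y)$ is defined for all real $y$,
and $|f(g,y)|\leq e^{K|y|}\|f\|_\infty$. We need two more known results.
\begin{itemize}
\item[(F5)] The maximal ideal space of $W_\pm$ is $M_\pm$ \cite{AS}. A column
over $W_\pm$ without zeros on $M_\pm$ is the first column of an element of
$GL_n(W_\pm)$ \cite[Theorem 1.1]{RS}.
\item[(F6)] If $B\in APW^{n\times n}$ and $\cT(B)$ is invertible, then $B$ has a
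canonical factorization over $APW$ (Karlovich; see \cite[Chapter 9]{BKS}).
\end{itemize}

Since $\cT(A_-AA_+)=\cT(A_-)\cT(A)\cT(A_+)$, equivalent matrices have the same
$m$. Also, $\cT(e^{-i\mu x}A)$ is surjective for every $\mu>m(A)$, because
$\cT(e^{-icx})$ is surjective for $c\geq0$. For a triangular factorization with
exponents $\lambda_j$, the triangular form of the Toeplitz operator gives
\begin{equation}\label{mb}
\lambda_n\leq m(A)\leq\max_j\lambda_j .
\end{equation}
By Theorem \ref{T1} and (F2), every $A\in\cD_n(W)$ is equivalent to a matrix
which, together with its inverse, has bounded spectrum.

For $\lambda\in\Gamma$ consider the Banach space
$$
H(\lambda)=\{\varphi\in W_+^n:\ \varphi^-:=e_{-\lambda}A\varphi\in W_-^n\}.
$$

\begin{La}\label{gen}
Let $A\in\cD_n(W)$, $\nu\in\Gamma$ and $\nu>m(A)$.
\begin{itemize}
\item[{\rm(a)}] If $0<\Lambda\in\Gamma$, every element of $H(\nu+\Lambda)$ has
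the form $\sum_{j=0}^de_{\gamma_j}s_j$, with $s_j\in H(\nu)$ and
$0=\gamma_0<\dots<\gamma_d=\Lambda$ in $\Gamma$.
\item[{\rm(b)}] There is a finite dimensional subspace $V\subseteq H(\nu)$ such
that the values of $\varphi$ at any point of $M_+$, and those of $\varphi^-$ at
any point of $M_-$, fill $\mC^n$ as $\varphi$ runs over $V$.
\end{itemize}
\end{La}

\pf Let $m(A)<\mu\in\Gamma$ and $B=e_{-\mu}A$. Then $\cT(B)\cT(B)^*$ is
invertible, and hence so is the Toeplitz operator with symbol
$S=\left[\begin{smallmatrix}I&B^*\\B&0\end{smallmatrix}\right]$. By (F6),
$APW^{2n}=S\,APW_+^{2n}+APW_-^{2n}$. Taking the second block row and discarding
the frequencies outside $\Gamma$, we obtain
\begin{equation}\label{H1}
W^n=e_{-\mu}A\,W_+^n+W_-^n .
\end{equation}

Now let $\mu,\delta\in\Gamma$, $\mu\geq\nu$, $0<\delta<\nu-m(A)$, and
$\varphi\in H(\mu+\delta)$. By (\ref{H1}) for $\mu-\delta$, we can write
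$e_\delta\varphi^-=e_{\delta-\mu}A\varphi_1+\psi$ with $\varphi_1\in W_+^n$,
$\psi\in W_-^n$. Then
$$
e_{-\mu}A\varphi_1=\varphi^--e_{-\delta}\psi,\qquad
e_{-\mu}A(\varphi-e_\delta\varphi_1)=\psi .
$$
Thus $H(\mu+\delta)=H(\mu)+e_\delta H(\mu)$, and iteration gives (a).

For (b) we may assume that $A^{\pm1}$ have bounded spectra. For large $\Lambda$,
the space $H(\nu+\Lambda)$ contains $v$ and $e_{\nu+\Lambda}A^{-1}v$ for all
$v\in\mC^n$. Expand these elements as in (a), with $v$ running over a basis, and
let $V$ be the span of the resulting $s_j$. \qed

Let $n\geq2$. Call $\varphi\in H(\lambda)$ {\em framed} if there are continuous
maps $F_\pm:M_\pm\to\mC^{n\times(n-2)}$ with $AF_+=F_-$ on $G$, such that the
matrices $(\varphi,F_+)$ and $(\varphi^-,F_-)$ have rank $n-1$ everywhere on
$M_+$ and $M_-$, respectively. For $n=2$ this means only that $\varphi$ and
$\varphi^-$ have no zeros. Framed elements form an open subset of $H(\lambda)$,
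and their existence is invariant under equivalence.

\begin{La}\label{frame}
{\rm(a)} If $\varphi\in H(\lambda)$ is framed, then
$$
A=A_-\begin{bmatrix}e_\lambda&*\\0&Q\end{bmatrix}A_+,\qquad
A_\pm\in GL_n(W_\pm),\quad Q\in\cD_{n-1}(W),
$$
where the first column of $A_-$ is $\varphi^-$.

{\rm(b)} If $A$ is reduced, the first coordinate vector is a framed element of
$H(\lambda_1)$.
\end{La}

\pf (a) By (F5), take $\varphi$ and $\varphi^-$ as the first columns of
$A_+^{-1}$ and $A_-$. This gives the block form. Delete the first rows of
$A_+F_+$ and $A_-^{-1}F_-$. The resulting matrices $F'_\pm$ have rank $n-2$ and
satisfy $QF'_+=F'_-$ on $G$. Since $M_\pm$ are contractible, we can append one
column to obtain continuous invertible matrices $F''_\pm$ on $M_\pm$, and their
restrictions to $G$ are null-homotopic. So $Q$ is homotopic to
$(F''_-)^{-1}QF''_+$, which is triangular.

(b) Let $Q$ be the lower right block of size $n-1$. The matrix
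$Q^{-1}\diag(I_{n-2},\det Q)$ is null-homotopic, so it extends to a continuous
invertible matrix on $M_+$. Let $F_+$ consist of its first $n-2$ columns, with a
zero row added on top. All rows of $AF_+$ except the first are constant, and they
form a matrix of rank $n-2$. Extend the first row continuously to $M_-$ to
obtain $F_-$. \qed

\section{Lowering the first exponent}

\begin{Pn}\label{key}
Let $n\geq2$, $A\in\cD_n(W)$, and $m(A)<\lambda\in\Gamma$. Then $H(\lambda)$
contains a framed element.
\end{Pn}

Theorem \ref{T1} supplies a framed solution with a large exponent. Lemma
\ref{gen} supplies solutions with a small exponent, whose zeros are rare. We will
use the former near those zeros and the latter elsewhere, letting the exponent
vary slowly along the flow. Only its mean value matters in the end.

The construction depends on a large parameter $\ell$. A quantity is
{\em negligible} if it is $O(\ell^{-N})$ for every $N$, and $f\approx f'$ means
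that $\|f-f'\|_{C(G)}$ is negligible.

\begin{La}\label{phase}
Let $a,\omega,\zeta\in C(G)$ depend on $\ell$ and be smooth along the flow, with
$\omega$ real, $|\zeta|=1$ and $\partial\zeta=i\omega\zeta$. Suppose that
$\partial^ja$ and $\partial^j\omega$ are $O(\ell^{-j})$ for each $j\geq0$, and
that $\omega$ maps the support of $a$ into a fixed compact interval $I$. If $k$
is a fixed Schwartz function with $\hat k=1$ near $I$, then
$k*(a\zeta)\approx a\zeta$. In particular, $a\zeta$ differs negligibly from a
polynomial with spectrum in any prescribed neighborhood of $I$.
\end{La}

\pf We have $(k*(a\zeta))(g)=\zeta(g)\int k(x)e^{-i\omega(g)x}R(x)\,dx$, where
$$
R(x)=a(g_{-x})e^{i\Psi(x)},\qquad
\Psi(x)=\int_0^{-x}(\omega(g_t)-\omega(g))\,dt .
$$
Here $\Psi'=O(|x|/\ell)$ and $\Psi^{(j)}=O(\ell^{1-j})$ for $j\geq2$. Hence
$R^{(N)}(x)=O(\ell^{-N/2}(1+|x|)^N)$. Expand $R$ by Taylor's formula at $0$. The
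remainder contributes $O(\ell^{-N/2})$. The polynomial contributes exactly
$a(g)\zeta(g)$: either $\hat k=1$ near $\omega(g)$, or $g$ is outside the support
of $a$ and the polynomial is zero. The last assertion follows by Bochner--Fej\'er
approximation. \qed

\noindent{\bf Proof of Proposition \ref{key}.} We may assume that $A$ is reduced,
with $\lambda_1>\lambda$. Choose $\nu\in\Gamma$ with $m(A)<\nu<\lambda$, and put
$\gamma=\lambda-\nu$, $\Lambda=\lambda_1-\nu$. The elements of $H(\nu)$ have
bounded spectra, and $A(g,y)$ is invertible for all real $y$. By Lemmas
\ref{frame}(b) and \ref{gen}(a), there is a framed element
$$
\sum_{j=0}^de_{\gamma_j}s_j\in H(\nu+\Lambda),\qquad s_j\in H(\nu),\quad
0=\gamma_0<\dots<\gamma_d=\Lambda .
$$
Let $F_\pm$ be its frame. Below, $\sum'$ denotes summation over $0<j<d$.

\medskip
{\em Step 1. A path with few zeros.} Fix smooth functions $h_i:[0,1]\to[0,1]$,
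$i=0,1,2$, with $h_i(t)=0$ for $t\leq i/3$ and $h_i(t)=1$ for $t\geq(i+1)/3$. Put
$$
\varphi_t=s_0+h_2(t){\sum}'e_{\gamma_j}s_j+h_1(t)e_\Lambda s_d .
$$
Thus $\varphi_1$ is our framed element. Fix $c>0$ with
$2c\leq\min(\gamma_1,\Lambda-\gamma_{d-1})$, and a Schwartz function $\rho$ such
that $\hat\rho$ is supported in $[-c,c]$ and equals $1$ near $0$.

At the vertex of $M_-$ we have $\varphi_1^-=s_d^-$. By Lemma \ref{gen}(b), there
is a small closed ball in $V$ such that, for every $\beta$ in it, replacing $s_0$
by $s_0+\beta$ keeps $\varphi_1$ framed by $F_\pm$ and makes
$(s_0^-,s_d^-,F_-)$ invertible at that vertex. We make this replacement; $\beta$
will be chosen shortly. For a large $Y$, independent of $\beta$, the matrices
\begin{equation}\label{basis}
\Bigl(s_0^-,\ s_d^-+{\sum}'b_js_j^-,\ F_-\Bigr)(g,y),\qquad
y\leq-Y,\quad|b_j|\leq\|\rho\|_1e^{-cY},
\end{equation}
have uniformly bounded inverses. Since $s_0=\varphi_1\neq0$ at the vertex of
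$M_+$, we may also assume that $|\varphi_t(g,y)|$ is bounded below for $y\geq Y$,
uniformly in $t,g,\beta$.

Let $B(r,R)$ be the closed set of those $g\in G$ for which
$|\varphi_t(g_x,y)|\leq r$ for some $t\in[0,1]$, $|x|\leq R$ and
$y\in[-Y,\infty]$. Choose $\beta$ uniformly at random in the ball. For fixed $g$
and small $r$, the event $g\in B(r,1)$ forces $|\varphi_t(g_x,y)|\leq Cr$ at one
of the $O(r^{-3})$ points of an $r$-net in $[0,1]\times[-1,1]\times[-Y,Y]$. By
Lemma \ref{gen}(b) and compactness, the maps $\beta\mapsto\beta(g,y)$,
$|y|\leq Y$, are uniformly surjective. So each of these events has probability
$O(r^{2n})=O(r^4)$, and the expectation of $|B(r,1)|$ is $O(r)$. Therefore we can
fix $\beta$ for which $\sum_j2^{j/2}|B(2^{-j},1)|<\infty$. This gives
\begin{equation}\label{small}
|B(r,R)|\leq CR\,r^{1/2},\qquad 0<r<1,\quad R\geq1 .
\end{equation}
All choices made so far are independent of $\ell$.

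\medskip
{\em Step 2. A slow cutoff.} Put $B_1=B(\ell^{-4},0)$ and $B_2=B(\ell^{-12},0)$.
We construct a continuous $\tau:G\to[0,1]$, smooth along the flow, such that
\begin{equation}\label{tau}
\begin{gathered}
\int_G\tau=O(\ell^{-1}),\qquad \partial^j\tau=O(\ell^{-4-j})\quad(j\geq1),\\
\tau=1\ \mbox{on }B_2,\qquad
\tau(g_x)=\tau(g)\ \mbox{for }g\in B_1,\ |x|\leq\ell .
\end{gathered}
\end{equation}
By (\ref{small}) there is a continuous $p:G\to[0,1]$ vanishing on
$B(\ell^{-4},2\ell)$, with $\int(1-p)=O(\ell^{-1})$. Take a continuous
$q:G\to[0,1]$ equal to $1$ on $B_2$ and to $0$ outside $B(2\ell^{-12},0)$. Set
$$
\tau_0(g)=\sup_{x\in\mR}\Bigl(q(g_x)-\ell^{-5}\Bigl|\int_0^xp(g_t)\,dt\Bigr|\Bigr).
$$
By unique ergodicity the supremum may be taken over a compact interval
independent of $g$, so $\tau_0:G\to[0,1]$ is continuous. It equals $1$ on $B_2$,
and $|\tau_0(g_x)-\tau_0(g)|\leq\ell^{-5}|\int_0^xp(g_t)\,dt|$. If $\tau_0(g)>0$,
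then either $g\in B(2\ell^{-12},2\ell^5)$, or the average of $1-p(g_t)$ over one
of the intervals $[0,2\ell^5]$, $[-2\ell^5,0]$ is at least $1/2$. Both sets have
measure $O(\ell^{-1})$, by (\ref{small}) and Markov's inequality. Convolving
$\tau_0$ with a smooth probability density on $[-1,1]$, rescaled to
$[-\ell,\ell]$, we obtain (\ref{tau}).

Put $a_i=h_i(\tau)$ and $\chi_i=\rho*a_i$. Then $a_0=1$ on the support of $a_1$,
$a_1=1$ on the support of $a_2$, and $\chi_i\approx a_i$ by Lemma \ref{phase}.
Define
$$
\varphi_*=s_0+\chi_2{\sum}'e_{\gamma_j}s_j+\chi_1e_\Lambda s_d .
$$
For $j>0$ we have $(\chi_ie_{\gamma_j})(g,y)=e_{\gamma_j}(g)\,(k_y*a_i)(g)$, where
$\hat k_y(\xi)=\hat\rho(\xi)e^{-(\xi+\gamma_j)y}$. For $y\geq-Y$ the kernels $k_y$
form a bounded set in the Schwartz space, and $\int k_y=e^{-\gamma_jy}$. Hence
(\ref{tau}) gives, uniformly in $y\geq-Y$,
\begin{equation}\label{close}
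\varphi_*(g,y)-\varphi_{\tau(g)}(g,y)\quad\mbox{is }O(\ell^{-5})
\mbox{ for }g\in G,\mbox{ and negligible for }g\in B_1 .
\end{equation}

\medskip
{\em Step 3. An exact solution.} Let $\omega_0$ be a Bochner--Fej\'er mean of
$\Lambda a_0$ with $\|\omega_0-\Lambda a_0\|_\infty\leq\gamma/4$. It obeys the
same derivative bounds as $\Lambda a_0$, and $\int\omega_0=O(\ell^{-1})$. For
large $\ell$,
$$
\omega:=\gamma+\omega_0-\int_G\omega_0\ \geq\ \gamma/2+\Lambda a_0 .
$$
Let $\vartheta$ be a real polynomial with $\partial\vartheta=\omega-\gamma$, and
let $z=e_\gamma e^{i\vartheta}$, so that $\partial z=i\omega z$. With
$\varepsilon=\ell^{-13}$, put
$$
f_0=1,\qquad f_d=a_1e_\Lambda+\varepsilon z,\qquad
f_j=a_2e_{\gamma_j-\Lambda}f_d=a_2e_{\gamma_j}+\varepsilon a_2e_{\gamma_j-\Lambda}z
\quad(0<j<d).
$$
Since $\omega\geq\Lambda+\gamma/2$ on the supports of $a_1$ and $a_2$, Lemma
\ref{phase} applies to each nonconstant term of $f_j$ with
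$I\subset(0,\infty)$, and to each nonconstant term of $\bar zf_j$ with
$I\subset(-\infty,0)$. So there are a constant $K$ and polynomials
$Z\approx\bar z$, $u'_j\approx f_j$, $v'_j\approx\bar zf_j$ with
$$
\sigma(Z)\subseteq[-K,-\gamma/4],\qquad\sigma(u'_j)\subseteq[0,K],\qquad
\sigma(v'_j)\subseteq[-K,0].
$$

We now remove the error $r=Zu'_j-v'_j$. Consider the algebra norm
$\|f\|_*=\max_{g\in G,\,|y|\leq1}|f(g,y)|$ on polynomials. Both $\|r\|_*$ and
$\|1-Z\bar Z\|_*$ are negligible. Let $\Theta$ be the Fourier multiplier with a
fixed smooth symbol $\theta$, equal to $0$ on $(-\infty,-\gamma/4]$ and to $1$ on
$[0,\infty)$. It is bounded in $\|\cdot\|_*$. Indeed, $(\Theta f)(\cdot,1)$ is
obtained from $f(\cdot,-1)$ by the Schwartz multiplier $\theta(\xi)e^{-2\xi}$, and
$(f-\Theta f)(\cdot,-1)$ is obtained from $f(\cdot,1)$ by the Schwartz multiplier
$(1-\theta(\xi))e^{2\xi}$; now use the three lines theorem. In the identity
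$$
r=(r-\Theta r)+Z\,(\bar Z\,\Theta r)+(1-Z\bar Z)\,\Theta r
$$
we have $r-\Theta r\in C_-$ and $\bar Z\,\Theta r\in C_+$, and the last term has
norm at most $\|r\|_*/2$ for large $\ell$. Iteration gives $r=r_-+Zr_+$ with
negligible $r_\pm\in C_\pm$. Then $u_j=u'_j-r_+$ satisfies
\begin{equation}\label{uv}
u_j\in C_+,\qquad v_j:=Zu_j\in C_-,\qquad u_j\approx f_j,\qquad
v_j\approx\bar zf_j .
\end{equation}

The mean motion of $Z$ is $-\gamma$, so $Z=Z_-e_{-\gamma}Z_+$ with
$Z_\pm\in GL_1(W_\pm)$. By (\ref{uv}), $\sigma(Z_+u_j)\subseteq[0,\gamma]$.
Replacing $Z_+u_j$ by a sufficiently close polynomial with spectrum in
$[0,\gamma]$, we retain (\ref{uv}) and achieve $u_j,v_j\in W$. Put
$$
\psi=\sum_{j=0}^du_js_j,\qquad\psi_-=\sum_{j=0}^dv_js_j^-=Ze_{-\nu}A\psi .
$$
Then $Z_+\psi\in H(\lambda)$ and $(Z_+\psi)^-=Z_-^{-1}\psi_-$. It remains to show
that this element is framed for large $\ell$. The invertible scalar factors
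$Z_\pm$ play no role in this.

\medskip
{\em Step 4. The region $y\geq-Y$.} Since $Z\bar Z\approx1$ and the spectra
involved lie in a fixed interval, $|Z(g,y)|$ is bounded below for $-Y\leq y\leq0$.
Extend $\psi$ to this strip by $\psi=\sum(v_j/Z)s_j$; the relation
$\psi_-=Ze_{-\nu}A\psi$ persists there. Let $c_j$ be the coefficient of $s_j$ in
$\varphi_*$. We may assume that $\sigma(c_j)\subseteq[0,K]$. The functions
$u_j-c_j\in C_+$ and $e_{-K}(v_j-Zc_j)\in C_-$ are $O(\varepsilon)$ on $G$, hence
on $M_+$ and $M_-$, respectively. So $\psi=\varphi_*+O(\ell^{-13})$ for
$y\geq-Y$. Together with (\ref{close}) this yields
\begin{equation}\label{rouche}
|\psi(g,y)-\varphi_{\tau(g)}(g,y)|<|\varphi_{\tau(g)}(g,y)|,\qquad y\geq-Y .
\end{equation}
Indeed, for $g\notin B_1$ the left side is $O(\ell^{-5})$ and the right side
exceeds $\ell^{-4}$. For $g\in B_1$ the left side is $O(\ell^{-13})$. The right
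side then exceeds $\ell^{-12}$ if $g\notin B_2$; if $g\in B_2$ it equals
$|\varphi_1(g,y)|$, which is bounded below.

\medskip
{\em Step 5. The region $y\leq-Y$.} For $0<j<d$, the function
$b_j=\chi_2e_{\gamma_j-\Lambda}$ has spectrum in $(-\infty,-c]$, so
$|b_j|\leq\|\rho\|_1e^{-cY}$ for $y\leq-Y$. The function $v_j-b_jv_d\in C_-$ is
negligible on $G$, hence on $M_-$. Thus, up to a negligible error on $M_-$,
$$
\psi_-=v_0s_0^-+v_d\Bigl(s_d^-+{\sum}'b_js_j^-\Bigr).
$$
We show that $v_0$ and $v_d$ are not both too small at the same point. Fix an
integer $N$ with $(N-1)\gamma/2>\Lambda$. By Lemma \ref{phase},
$a_1^Ne_{N\Lambda}\bar z^{N-1}\approx w$ for some $w\in C_-$ with
$\|w\|_\infty\leq2$. Since $v_0\approx\bar z$ and
$v_d-\varepsilon\approx a_1e_\Lambda\bar z$, the function
$(v_d-\varepsilon)^N-v_0w\in C_-$ is negligible on $G$, hence on $M_-$. So at each
point of $M_-$ either $|v_d|\geq\varepsilon/2$ or
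$|v_0|\geq(\varepsilon/2)^N/4$. These bounds are fixed powers of $\ell$. By
(\ref{basis}), the matrix $(\psi_-,F_-)$ therefore has rank $n-1$ for $y\leq-Y$,
the vertex included.

\medskip
{\em Step 6. The frame.} Let $X$ be the cone $\{y\geq-Y\}$. Define $F$ on $X$ as
$F_+$ for $y\geq0$ and as $A^{-1}F_-$ for $y\leq0$. Then $(\varphi_1,F)$ has rank
$n-1$ on $X$. Deform $\varphi_1$ through the maps
$\varphi_{1-s+s\tau(g)}(g,y)$, $0\leq s\leq1$, and then linearly to $\psi$. This
homotopy has no zeros, because $\tau=1$ on $B_2$ and (\ref{rouche}) holds. On the
boundary $y=-Y$ we have
$$
e_{-\nu}A\varphi_t=s_0^-+h_1(t)e_\Lambda
\Bigl(s_d^-+h_2(t){\sum}'e_{\gamma_j-\Lambda}s_j^-\Bigr).
$$
By (\ref{basis}), $\varphi_t$ stays there at a distance from the span of $F$ that
is bounded below independently of $t$ and $\ell$. Since
$\psi-\varphi_\tau=O(\ell^{-5})$, the whole homotopy is independent of the columns
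of $F$ on the boundary.

The first column map, from $n\times(n-1)$ matrices of full rank to
$\mC^n\setminus\{0\}$, is a fibre bundle. By the relative homotopy lifting
property there is a continuous $F'$ on $X$, equal to $F$ for $y=-Y$, such that
$(\psi,F')$ has rank $n-1$. On $M_+$ take the frame $F'$. On $M_-$ take $AF'$ for
$y\geq-Y$ and $F_-$ for $y\leq-Y$. By Step 5, this is a frame for $Z_+\psi$. \qed

\section{Cokernels of Toeplitz operators}

For $g\in G$ and $\mu\in\mR$, let $N_g(A,\mu)$ be the space of rows $\xi$ with
entries in $H^2_-(\mR)$ such that $e^{-i\mu x}\xi A_g$ has entries in
$H^2_+(\mR)$. Their adjoints $\xi^*$ form the kernel of $\cT(e^{-i\mu x}A_g)^*$.
Passing from $A$ to $T$ in (\ref{fact}) replaces $\xi$ by $\xi(A_-)_g$. If
$A^{\pm1}$ have bounded spectra, then the Fourier spectrum of $\xi$ lies in a
bounded interval independent of $g$. In particular, for $A\in\cD_n(W)$ all
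elements of $N_g(A,\mu)$ are bounded functions.

\begin{La}\label{coker}
Let $A\in\cD_n(W)$. If $\mu>m(A)$, then $N_g(A,\mu)=0$ for every $g$. If
$\mu<m(A)$, then $N_g(A,\mu)\neq0$ for almost every $g$.
\end{La}

\pf If $\mu>m(A)$, then $\cT(e^{-i\mu x}A)^*$ is bounded below. The same bound
holds for the translates of $A$, and for their uniform limits $A_g$.

Now let $\mu+2\delta<m(A)$ with $\delta>0$. We may assume that $A^{\pm1}$ have
bounded spectra. We first find a solution for one $g$. Put
$B=e^{-i(\mu+2\delta)x}A$, and let the spectra of $B^{\pm1}$ lie in $[-b,b]$,
$b>\delta$. Since $\cT(B)$ is not surjective, there are unit rows $\xi_j$ over
$H^2_-$ with $\|P_-(\xi_jB)\|_2\to0$. As $\xi_j=(\xi_jB)B^{-1}$, the part of
$\xi_j$ with spectrum below $-b$ tends to zero. So we may assume that $\xi_j$ has
spectrum in $[-b,0]$. Take a Schwartz function $k$ with $\hat k$ supported in
$(-\infty,0)$ and equal to $1$ near $[-2b,-\delta/2]$. Then $r_j=k*(\xi_jB)$
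satisfies $\|r_j\|_2\leq\epsilon_j$ for some positive $\epsilon_j\to0$. There is a
point $x_j$ with
$$
\int\bigl(|\xi_j|^2+\epsilon_j^{-2}|r_j|^2\bigr)(x+x_j)\,\frac{dx}{1+x^2}
<7\,|\xi_j(x_j)|^2,
$$
as one sees by integrating both sides over $x_j$. The functions
$\xi_j(\cdot+x_j)/|\xi_j(x_j)|$ are reproduced by convolution with a fixed
Schwartz function, so they and their derivatives are uniformly $O(1+|x|)$. Along a
subsequence they converge locally uniformly to some $\xi$ with $|\xi(0)|=1$ and
spectrum in $[-b,0]$, while $A(\cdot+x_j)$ converges uniformly to some $A_g$. In
the limit $k*(e^{-i(\mu+2\delta)x}\xi A_g)=0$, so the spectrum of
$e^{-i(\mu+2\delta)x}\xi A_g$ lies in $[-\delta/2,\infty)$. Multiplying by a
nonzero Schwartz function with spectrum in $[-\delta/2,0]$, we obtain a nonzero
bounded element of $N_g(A,\mu+\delta)$, again denoted by $\xi$.

Next we produce many solutions for this $g$. For a large integer $N$ put
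$t=\delta x/(8N)$, and consider the rows
$$
\eta(x)=e^{-i\delta x/2}\,p(t)\Bigl(\frac{\sin t}{t}\Bigr)^{4N}\xi(x),
$$
where $p$ is an algebraic polynomial of degree less than $N$. The scalar factor
has spectrum in $[-\delta,0]$, so these rows form an $N$-dimensional subspace of
$N_g(A,\mu)$. Normalize $p$ by $\max_{|t|\leq1}|p|=1$. By the Remez inequality,
$|p|\geq8^{-N}$ on a subset of $[-1,1]$ of measure at least $1$. Since
$\log|\xi(x)|/(1+x^2)$ is integrable, $|\xi|\geq e^{-N}$ for all $t\in[-1,1]$
outside a set of measure $o(1)$. Hence $\int|\eta|^2dt\geq C_0^{-N}$ for large
$N$, with an absolute constant $C_0$. By Chebyshev's inequality for polynomials,
$|p(t)|\leq(2|t|)^N$ for $|t|\geq1$, so
$$
\int_{|t|\geq M}|\eta|^2\,dt\leq2\|\xi\|_\infty^2\,4^NM^{1-6N}\qquad(M\geq1).
$$
Taking $M$ large, we find $C$ independent of $N$ such that every $\eta$ has at
least half of its squared norm in $|x|\leq CN$.

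For $h\in G$ put
$\Phi(h)=\max\{|\eta(0)|^2:\ \eta\in N_h(A,\mu),\ \|\eta\|_2\leq1\}$. The spectra
of these rows lie in a fixed interval, so $\Phi$ is bounded and, by weak
compactness, upper semicontinuous. An orthonormal basis $\eta_1,\dots,\eta_N$ of
our subspace satisfies $\sum|\eta_j(x)|^2\leq n\Phi(g_x)$. Therefore
$$
\int_{-CN}^{CN}\Phi(g_x)\,dx\geq\frac{N}{2n}.
$$
Since $\Phi$ is a decreasing limit of continuous functions, unique ergodicity
gives $\int_G\Phi>0$. The set of $h$ with $N_h(A,\mu)\neq0$ is the union of the
translates of $\{\Phi>0\}$ by rational times. It is measurable, invariant and of
positive measure, hence of full measure. \qed

\section{Partial indices}

\begin{La}\label{ind}
Let $A\in\cD_n(W)$ and $\varepsilon>0$. Then $A$ has a triangular factorization
with exponents $\lambda_1>\dots>\lambda_n$ such that
$\lambda_1+\dots+\lambda_k\leq m(\wedge^kA)+\varepsilon$ for all $k$.
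\end{La}

\pf For $n=1$ this follows from (F2) and (\ref{mb}). Let $n\geq2$, and choose
$\lambda_1\in\Gamma$ with $m(A)<\lambda_1<m(A)+\varepsilon$. By Proposition
\ref{key}, the framed elements form a nonempty open subset of the separable space
$H(\lambda_1)$. Fix a countable dense subset of this open set.

For almost every $g$ there is a nonzero $\xi\in N_g(A,m(A)-\varepsilon)$. By
Lemma \ref{gen}(b), the condition $\xi\varphi_g^-\not\equiv0$ defines an open dense
set of $\varphi\in H(\lambda_1)$. Hence one of our countably many framed $\varphi$
has this property, for a suitable $\xi$, for all $g$ in a set $\Omega$ that is not
null. Replace $A$ by the block triangular matrix which Lemma \ref{frame}(a)
associates with this $\varphi$. Then for $g\in\Omega$ there is
$\xi\in N_g(A,m(A)-\varepsilon)$ whose first entry is not zero.

Let $2\leq k\leq n$. By Lemma \ref{coker}, for some $g\in\Omega$ there is also a
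nonzero $\eta\in N_g(\wedge^{k-1}Q,\,m(\wedge^{k-1}Q)-\varepsilon)$. Regard $\eta$
as a $(k-1)$-form on $\mC^n$ that does not involve the first coordinate. Since
$(0,v)A=(0,vQ)$ for every row $v$, and since $\xi$ is bounded,
$$
0\neq\xi\wedge\eta\in
N_g\bigl(\wedge^kA,\ m(A)+m(\wedge^{k-1}Q)-2\varepsilon\bigr).
$$
By Lemma \ref{coker} again,
$m(A)+m(\wedge^{k-1}Q)\leq m(\wedge^kA)+2\varepsilon$.

The block form also shows that $m(Q)\leq m(A)$. Apply the induction hypothesis to
$Q$, with an error less than $\lambda_1-m(A)$. The resulting exponents
$\lambda_2>\dots>\lambda_n$ satisfy $\lambda_2<\lambda_1$, and we obtain the
assertion with $4\varepsilon$ in place of $\varepsilon$. \qed

\noindent{\bf Proof of Theorem \ref{T2}.} A triangular factorization of $A$ gives
one of $\wedge^kA$, whose exponents are the sums of $k$ of the $\lambda_j$. So (a)
follows from (\ref{mb}), as does $\sum\kappa_j=m(\det A)=\MM(A)$. If $T$ is
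diagonal, the second inequality in (\ref{mb}) is an equality; this identifies the
$\kappa_j$ with the partial indices of a factorable matrix. By (a) and Lemma
\ref{ind}, the vector $(\kappa_j)$ is a limit of decreasing vectors, so
$\kappa_1\geq\dots\geq\kappa_n$.

To prove (b), consider a triangular middle factor with two adjacent exponents
$a>b$, and let $a<a'\in\Gamma$. The corresponding diagonal $2\times2$ block lies
in $\cD_2(W)$ and has $m\leq a$. By Proposition \ref{key}, Lemma \ref{frame}(a)
and (F2), this block has a triangular factorization with exponents $a'$,
$a+b-a'$. Using its outer factors on the two rows and columns in question keeps
the whole matrix triangular. So, starting from strictly decreasing exponents, we
may increase any one of the first $n-1$ partial sums by any positive element of
$\Gamma$, leaving the others unchanged.

By Lemma \ref{ind}, $A$ has a triangular factorization with a strictly decreasing
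vector of exponents $\lambda'$ whose first $n-1$ partial sums are smaller than
those of $\lambda$. The segment from $\lambda'$ to $\lambda$ is a compact subset of
the open cone of strictly decreasing vectors. Since $\Gamma$ is dense, we can
follow this segment within the cone by finitely many small moves of the kind just
described, ending at $\lambda$. \qed

\noindent{\bf Proof of Theorem \ref{T3}.} We may assume $n\geq2$. By (\ref{mb})
and Lemma \ref{ind}, the set in question is
$\{A\in\cD_n(W):m(A)<\MM(A)/n+\varepsilon\}$. It is open, because surjectivity is
an open condition and $\MM$ is locally constant. It is invariant under
equivalence, so for density it suffices to approximate a reduced matrix $T_0$,
with exponents $\lambda_j$, say.

Let $\mu=\MM(T_0)/n+\varepsilon/2$. Choose $\mu_1,\dots,\mu_n\in\Gamma$, all less
than $\mu$, with sum $\MM(T_0)$. If they are close enough to their mean, Theorem
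\ref{T2}(b) and Lemma \ref{red} show that $\diag(e_{\mu_1},\dots,e_{\mu_n})$ is
equivalent to a reduced matrix $T_1$ with exponents $\lambda_j$. All the matrices
$T_t=(1-t)T_0+tT_1$ are reduced with these exponents, and $m(T_1)<\mu$.

The fields of operators $X_t=(\cT(e^{-i\mu x}(T_t)_g))_{g\in G}$ belong to the von
Neumann algebra of $n\times n$ matrices over $L^\infty(G)\rtimes\mR$, acting on
$L^2(G\times\mR)^n$. This algebra has a faithful semifinite trace, which is finite
on the Fourier projection $\Pi$ onto any bounded interval; see \cite{CMS}. Let
$p_t$ be the projection onto the kernel of $X_t^*$ in the Hardy subspace. For a
suitable interval, $p_t\leq\Pi$ for all $t$.

The operator $X_1^*$ is bounded below. For $t<1$, the equation $X_t^*f=0$ implies
$$
Lf=\frac{1}{t-1}\,f,\qquad\mbox{where }L=(X_1X_1^*)^{-1}X_1(X_0-X_1)^* .
$$
The closed span of finitely many eigenspaces of $L$ meets any other eigenspace
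trivially. Since $\operatorname{tr}(p\vee q)=\operatorname{tr}p+\operatorname{tr}q$
whenever $p\wedge q=0$, we get
$\sum_j\operatorname{tr}p_{t_j}\leq\operatorname{tr}\Pi$ for any distinct
$t_j\in[0,1)$. Hence $p_t=0$ for all but countably many $t$. For such $t$, Lemma
\ref{coker} gives $m(T_t)\leq\mu$. Letting $t\to0$ proves density. The last
assertion follows from Baire's theorem. \qed

In particular, on a component of $\cD_n(W)$ whose mean motion does not belong to
$n\Gamma$, the generic matrix has its indices outside $\Gamma$. On such a
component every matrix is triangularizable, while the factorable ones form a
meagre set.

\section{Example}

Let $\alpha\in(0,1)$ be irrational and $1,\alpha\in\Gamma$. Consider the following
matrix, of the type introduced by Karlovich and Spitkovsky:
$$
A=\begin{bmatrix}e_1&f\\0&e_{-1}\end{bmatrix},\qquad
f=e_{-\alpha}+e_{1-\alpha}-1 .
$$
An element of $N_g(A,0)$ is determined by its first entry $\xi_1$. The conditions
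on $\xi_1$ are that its spectrum lies in $[-1,0]$ and that $\xi_1f_g$ has no
spectrum in $(-1,0)$. They say that $\hat\xi_1$ is fixed by a rotation of
$\mR/\mZ$ through $\alpha$, multiplied by a unimodular weight. By ergodicity,
$\dim N_g(A,0)\leq1$. At the identity of $G$ the weight is $1$, and the dimension
equals $1$.

A nonzero $\xi\in N_g(A,\mu)$ with $\mu>0$ would give infinitely many independent
elements $e^{-itx}\xi$, $0\leq t\leq\mu$, of $N_g(A,0)$. So $m(A)\leq0$ by Lemma
\ref{coker}, and $\kappa_1=\kappa_2=0$. By Theorem \ref{T2}, $A$ has a triangular
factorization with exponents $\lambda,-\lambda$ for every positive
$\lambda\in\Gamma$. It has none with exponents $0,0$: by Lemma \ref{red} it would
then have a canonical factorization, whereas $\cT(A)$ is not surjective.

\end{document}
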